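\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\def\C{\mathbb C}
\def\hC{\widehat{\mathbb C}}
\def\J{\mathcal J}
\def\hJ{\widehat{\mathcal J}}
\def\PP{\mathcal P}
\def\G{\mathcal G}
\def\LL{\mathcal L}
\def\dimH{{\rm dim}_H}

\newtheorem{la}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\title[The Bowen Formula]{A Short Proof of the Bowen Formula for
Hyperbolic Meromorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a hyperbolic transcendental meromorphic function, the radial Julia
set has Hausdorff dimension equal to the Poincar\'e exponent. We give a
short proof of this known formula from Koebe's theorems and the basic
properties of the Julia set. The essential singularity is handled by one
application of the growth theorem outside a parabola. We need no
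analysis of poles or logarithmic tracts, no expansion estimate and no
regularity of the pressure function.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $f$ is a transcendental meromorphic function on $\C$,
possibly entire, and $f^n$ is its $n$-th iterate. We write
$\mathcal F_f$ for the Fatou set,
$\hJ_f=\hC\setminus\mathcal F_f$ for the Julia set, which contains
$\infty$, and $\J_f=\hJ_f\cap\C$. The countable set of points which some
iterate sends to $\infty$ is denoted by $\J_f(\infty)$. The post-singular
set $\PP(f)$ is the closure in $\hC$ of the union of the forward orbits
of the points of ${\rm sing}(f^{-1})$, the closure in $\C$ of the set of
finite critical and asymptotic values. We adopt the terminology of Zheng
\cite{Zheng}.

\begin{defin}
(1) $f$ is hyperbolic on the complex plane, written
$f\in\mathcal H(\C)$, if $\PP(f)\cap\hJ_f=\emptyset$.

(2) $f$ is hyperbolic on the Riemann sphere, written
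$f\in\mathcal H(\hC)$, if moreover $\infty$ is neither a critical nor an
asymptotic value.
\end{defin}

By the work of Bowen \cite{Bowen} and Ruelle \cite{Ruelle}, the dimension
of the Julia set of a hyperbolic rational function is the zero of the
pressure. For $f\in\mathcal H(\C)$, Stallard \cite{Stallard} showed that
the corresponding number, the Poincar\'e exponent $s(f)$, is a lower
bound for the dimension of $\J_f$, and that it can be strictly smaller.
Urba\'nski and Zdunik \cite{UZ} found that for hyperbolic exponential
maps the Bowen formula computes the dimension of the radial Julia set.
See \cite{MU} for a survey of later work.

For all of $\mathcal H(\C)$, the formula was proved by Bara\'nski,
Karpi\'nska and Zdunik \cite[Theorem B]{BKZ}, whose result also covers
many non-hyperbolic functions, and by Zheng \cite[Theorem 3.3]{Zheng}.
The difficulty is that the sums defining $s(f)$ might be carried mostly
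by preimages close to $\infty$, whereas a set of large dimension has to
be built from preimages in a fixed disk. The method of \cite{BKZ} rests
on a spherical distortion theorem for logarithmic tracts and on
approximating the pressure by the pressures of conformal repellers. The
proof in \cite{Zheng} quotes a localization lemma of Stallard (Lemma 3.5
there), the expansion theorem of Rippon and Stallard \cite{RS} and the
strict monotonicity of the pressure.

Our purpose is to prove Zheng's statement, Theorem \ref{main} below,
without these tools. The key is Lemma \ref{return}: every point of $\J_f$
has an iterated preimage in one fixed disk, at which the spherical
derivative of the iterate is bounded by one fixed constant. To prove it
we pull the point back towards a repelling periodic point and apply the
growth theorem once to the whole composite branch, so that poles and
tracts never have to be told apart.

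The other ideas have precedents. Koebe's theorem is applied in a
half-plane, in logarithmic coordinates and to a single step in a tract,
in \cite[Section 3]{BKZ}. The compactness argument which opens the proof
of Lemma \ref{return} is that of \cite[Lemma 3.14]{BKZ}. Counting
branches by size and covering the conical set are modelled on the theorem
of Bishop and Jones \cite{BJ} for Kleinian groups, and comparing the
areas of disjoint copies of a disk is a classical device of that theory.
Iterated function systems made of branches of different orders were used
by Rempe \cite{Rempe} to study the radial Julia set.

We close this section with notation. $B(a,r)$ and $B_\infty(a,r)$ are
Euclidean and spherical disks, $\dimH$ is Hausdorff dimension, and
$$g^\times(z)=\frac{|g'(z)|(1+|z|^2)}{1+|g(z)|^2}$$
is the derivative of $g$ in the spherical metric. For $a\in\J_f$ and
$t\geq0$ put
$$\LL_t^n(a)=\sum_{f^n(z)=a}\frac1{(f^n)^\times(z)^t},\qquad
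P_a(f,t)=\limsup_{n\to\infty}\frac1n\log\LL_t^n(a),$$
where infinite values are allowed. The letters $c$ and $C$ denote
positive constants which may change from line to line.

\section{Inverse Branches of Hyperbolic Functions}

Let $f\in\mathcal H(\C)$. Then $\PP=\PP(f)$ is a compact subset of
$\mathcal F_f\cap\C$ and $f(\PP)\subset\PP$. Fix $R$ with
$\PP\subset B(0,R)$. We recall three standard facts; see
\cite{Bergweiler}.

\smallskip
(F1) If $\Omega\subset\C\setminus\PP$ is a simply connected domain and
$f^n(z)\in\Omega$, then there is a unique branch of $f^{-n}$ on $\Omega$
sending $f^n(z)$ to $z$. It is univalent, with values in
$\C\setminus\PP$. Distinct branches of $f^{-n}$ on $\Omega$ have disjoint
images.

(F2) $\J_f$ is unbounded, it contains the preimages of its points, and
repelling periodic points are dense in it.

(F3) With at most two exceptions, the backward orbit of a point of $\hC$
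accumulates at every point of $\hJ_f$. The exceptions are Picard
exceptional values. By Iversen's theorem they are asymptotic values, so
none of them lies in $\J_f$.
\smallskip

Note that $\PP\neq\emptyset$, for otherwise $f$ would have a univalent
inverse on $\C$.

We use Koebe's theorems \cite[Chapter 1]{Pommerenke} in the following
forms. If $g:B(a,4\rho)\to\C$ is univalent, then its image contains
$B(g(a),\rho|g'(a)|)$, and for an absolute constant $K>1$,
\begin{equation}\label{koebe}
K^{-1}|g'(a)||x-y|\leq|g(x)-g(y)|\leq K|g'(a)||x-y|,
\quad x,y\in\overline B(a,2\rho).
\end{equation}
In particular, if $g$ omits $\PP$, then
\begin{equation}\label{quarter}
\rho|g'(a)|\leq|g(a)|+R.
\end{equation}
The growth theorem says that $|g(x)-g(0)|\leq|g'(0)||x|(1-|x|)^{-2}$ for
a univalent $g:B(0,1)\to\C$.

The first lemma lets us choose the base point freely.

\begin{la}\label{base}
For $a,b\in\J_f$ there are $m$ and $C$ such that
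$\LL_t^n(a)\leq C^t\LL_t^{n+m}(b)$ for all $n\geq1$ and $t\geq0$.
\end{la}

{\bf Proof.}\ Take $\rho$ with $B(a,4\rho)\cap\PP=\emptyset$ and, by
(F3), a point $x\in B(a,\rho)$ with $f^m(x)=b$. For each branch $g$ of
$f^{-n}$ on $B(a,4\rho)$, (\ref{koebe}) and (\ref{quarter}) give
$|g'(a)|\leq K|g'(x)|$ and $|g(x)|\leq(K+1)(|g(a)|+R)$. Hence
$$g^\times(a)\leq Cg^\times(x)
=C\,\frac{(f^m)^\times(x)}{(f^{n+m})^\times(g(x))}$$
with $C$ independent of $n$ and $g$. The points $g(x)$ are distinct
preimages of $b$ under $f^{n+m}$, so we may take $t$-th powers and sum
over $g$. \qed

\medskip
By (F2) we can fix a repelling periodic point $p$ with $|p|>8R$. Let $q$
be its period and put
$$D=B(p,R),\qquad X=\overline B(p,2R).$$
The disk $B(p,4R)$ does not meet $B(0,R)$. The next lemma is the only
estimate that we need near $\infty$.

\begin{la}\label{return}
There is a constant $C$ such that for every $z\in\J_f$ we can find
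$m\geq0$ and $w\in D$ with $f^m(w)=z$ and $(f^m)^\times(w)\leq C$.
\end{la}

{\bf Proof.}\ By (F3), each $z_0\in\J_f$ has a preimage $w_0\in D$ under
some $f^m$. Near $w_0$ the map $f^m$ is open and $(f^m)^\times$ is
bounded, so one constant serves for all $z$ near $z_0$. By compactness,
one constant serves for all $z\in\J_f$ with $|z|\leq|p|$. For $z\in D$ we
take $m=0$. It remains to consider $z\notin D$ with $|z|>|p|$.

Choose square roots $u$ of $z$ and $v$ of $p$ which make an angle of at
most $\pi/2$. Let $e^{i\theta}$ be the direction bisecting this angle,
and put
$$H=\{\xi:{\rm Re}(e^{-i\theta}\xi)>\sqrt R\}.$$
Since $|u|>|v|>\sqrt{8R}$, both points lie in $H$, and their distances
$d_u,d_v$ from $\partial H$ satisfy $|u|/3\leq d_u\leq|u|$ and
$d_v\geq|v|/3$. Squaring maps $H$ conformally onto a domain $\Omega$, the
outside of a parabola, which contains $z$ and $p$ and misses $B(0,R)$.

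For $k\geq0$ let $\phi_k$ be the branch of $f^{-kq}$ on $\Omega$ which
fixes $p$, so that $f^q\circ\phi_{k+1}=\phi_k$. As $p$ is repelling,
$\phi_k'(p)\to0$, and so $\phi_k(z)\to p$ by the growth theorem. Take the
least $k$ for which $w=\phi_k(z)$ lies in $D$, and put $m=kq$. Then
$k\geq1$ and $f^q(w)\notin D$. Therefore $|w-p|\geq\varepsilon$, where
$\varepsilon>0$ is chosen, independently of $z$, so that
$f^q(B(p,\varepsilon))\subset D$.

Let $u^*$ be the reflection of $u$ in $\partial H$. The map
$T(\xi)=(\xi-u)/(\xi-u^*)$ takes $H$ onto the unit disk, with $T(u)=0$
and $|T'(u)|=1/(2d_u)$. Since $|v-u^*|\leq|v-u|+2d_u\leq4|u|$, we have
$$1-|T(v)|\geq\frac{1-|T(v)|^2}{2}=\frac{2d_ud_v}{|v-u^*|^2}
\geq\frac{|v|}{72|u|}.$$
The function $\Phi(\xi)=\phi_k(\xi^2)$ is univalent in $H$, with
$\Phi(u)=w$, $\Phi(v)=p$ and $\Phi'(u)=2u\phi_k'(z)$. The growth theorem
for $\Phi\circ T^{-1}$ gives
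$$\varepsilon\leq|w-p|\leq\frac{2d_u|\Phi'(u)|}{(1-|T(v)|)^2}
\leq\frac{144^2}{|p|}\,|z|^2|\phi_k'(z)|.$$
Consequently
$$(f^m)^\times(w)=\frac{1+|w|^2}{(1+|z|^2)|\phi_k'(z)|}
\leq\frac{144^2(1+|w|^2)}{\varepsilon|p|},$$
and this is bounded because $w\in D$. \qed

\medskip
Let $\G$ be the family of all branches $g$ of $f^{-n}$ on $B(p,4R)$, for
all $n\geq1$, such that $g(p)\in D$. We call $n=n(g)$ the order of $g$
and write $\|g\|=|g'(p)|$. We sort the branches by size:
$$\G_k=\{g\in\G:2^{-k}\leq\|g\|<2^{1-k}\},\qquad k\in\mathbb Z.$$
By (\ref{quarter}), $\G_k$ is empty for all sufficiently negative $k$.

\begin{la}\label{count}
Each $\G_k$ is finite. There is a constant $M$ such that each $\G_k$
contains at least $\#\G_k/M$ branches $g$ whose images $g(X)$ are
pairwise disjoint.
\end{la}

{\bf Proof.}\ A point of $\PP$ lies in $\mathcal F_f$ and its orbit stays
in $\PP$. By equicontinuity it has a neighborhood $W$ with
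$f^n(W)\subset B(0,R)$ for all $n\geq0$. By (F3) there are $x\in D$ and
$m$ with $f^m(x)\in W$. The orbit of $x$ avoids $D$ from time $m$ on, so
$x$ is not periodic. Thus a small disk $E\subset D$ about $x$ satisfies
$f^m(E)\subset W$ and $f^n(E)\cap E=\emptyset$ for $0<n<m$, and hence
$f^n(E)\cap E=\emptyset$ for all $n\geq1$. Together with (F1), this shows
that the sets $g(E)$, $g\in\G$, are pairwise disjoint.

For $g\in\G_k$, (\ref{koebe}) shows that $g(E)$ has area at least
$K^{-2}4^{-k}{\rm Area}(E)$ and that $g(X)\subset B(g(p),4KR\,2^{-k})$.
Since $g(p)\in D$, comparison of areas shows that $\G_k$ is finite. If
$h\in\G_k$ and $h(X)$ meets $g(X)$, then
$h(E)\subset B(g(p),12KR\,2^{-k})$. Comparing areas again, for a given
$g$ there are at most $M=144\pi K^4R^2/{\rm Area}(E)$ such $h$. So a
maximal subfamily of $\G_k$ with disjoint images has at least
$\#\G_k/M$ members. \qed

\section{Dimension and Poincar\'e Exponent for Hyperbolic Functions}

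The Poincar\'e exponent of $f\in\mathcal H(\C)$ is
$$s(f)=\inf\{t\geq0:P_a(f,t)\leq0\},\qquad a\in\J_f.$$
Stallard \cite{Stallard} (see \cite[Theorem 3.2]{Zheng}) obtained it as
the number above which $\LL_t^n(a)\to0$ and below which
$\LL_t^n(a)\to\infty$. We shall not use her theorem. It follows from
(\ref{threshold}) below that the two descriptions give the same number.

A point $z\in\J_f\setminus\J_f(\infty)$ is radial if there is an
$\eta>0$ such that, for infinitely many $n$, the branch of $f^{-n}$
sending $f^n(z)$ to $z$ is defined on $B_\infty(f^n(z),\eta)$. Let
$\J_f^r$ be the set of radial points, and put
$$\J_f^{r,b}=\{z\in\J_f^r:\liminf_{n\to\infty}|f^n(z)|<\infty\}.$$

\begin{thm}[{\cite[Theorem 3.3]{Zheng}; see also \cite{BKZ}}]\label{main}
If $f\in\mathcal H(\C)$, then $s(f)$ does not depend on $a$ and
$$\dimH(\J_f^r)=\dimH(\J_f^{r,b})=s(f).$$
If $f\in\mathcal H(\hC)$, then also $\dimH(\J_f)=s(f)$.
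\end{thm}

We compare all these quantities with the local exponent
$$\delta=\inf\Big\{t\geq0:\sum_{g\in\G}\|g\|^t<\infty\Big\}.$$
The theorem will follow from the next three lemmas.

\begin{la}\label{above}
If $t>\delta$, then $\LL_t^n(p)\to0$ as $n\to\infty$.
\end{la}

{\bf Proof.}\ Fix $n\geq1$. For each $z$ with $f^n(z)=p$, take $m$ and
$w$ from Lemma \ref{return}, and let $g\in\G$ be the branch of order
$n+m$ with $g(p)=w$. As $w\in D$,
$$\frac1{(f^n)^\times(z)}=\frac{(f^m)^\times(w)}{(f^{n+m})^\times(w)}
\leq C\|g\|,$$
with $C$ independent of $n$ and $z$. The map $z\mapsto g$ is injective,
since $z=f^{n(g)-n}(g(p))$. Thus
$$\LL_t^n(p)\leq C^t\sum_{g\in\G,\ n(g)\geq n}\|g\|^t,$$
and the right side is a tail of a convergent series. \qed

\begin{la}\label{below}
If $0\leq t<\delta$, then $\dimH(\J_f^{r,b})>t$ and $P_p(f,t)>0$.
\end{la}

{\bf Proof.}\ The numbers $2^{-kt}\#\G_k$ are unbounded as $k\to\infty$,
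for otherwise $\sum\|g\|^{t'}$ would converge for every $t'>t$. Choose
$k$ with $K2^{1-k}\leq1/2$ and $\#\G_k>M\kappa^{-t}$, where
$\kappa=2^{-k}/K$. Lemma \ref{count} provides $g_1,\dots,g_N\in\G_k$ with
disjoint images $g_i(X)$ and
$$N\kappa^t>1.$$
By (\ref{koebe}), $\kappa|x-y|\leq|g_i(x)-g_i(y)|\leq|x-y|/2$ on $X$. In
particular $g_i(X)\subset X$. For contractions with disjoint images which
obey these bounds, the attractor $\Lambda=\bigcup g_i(\Lambda)$ satisfies
\cite[Proposition 9.7]{Falconer}
$$\dimH(\Lambda)\geq\frac{\log N}{\log(1/\kappa)}>t.$$
The points $g_{i_1}\circ\dots\circ g_{i_j}(p)$ are preimages of $p$ and
their closure contains $\Lambda$, so $\Lambda\subset\J_f$. Each point of
$\Lambda$ is mapped into $\Lambda$ by one of the iterates $f^{n(g_i)}$.
Its orbit therefore visits $X$ infinitely often, and (F1) for $B(p,4R)$
shows that $\Lambda\subset\J_f^{r,b}$.

Put $\nu=\max n(g_i)$. For each $j$, the $N^j$ points
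$z=g_{i_1}\circ\dots\circ g_{i_j}(p)$ are distinct and lie in $X$. Each
of them satisfies $f^n(z)=p$ and $|(f^n)'(z)|\leq\kappa^{-j}$ for some
$n\in[j,j\nu]$. Hence $\LL_t^n(p)\geq c(N\kappa^t)^j/(j\nu)$ for at least
one $n$ in this range, with $c$ independent of $j$. Letting $j\to\infty$
gives $P_p(f,t)\geq\nu^{-1}\log(N\kappa^t)>0$. \qed

\begin{la}\label{cover}
$\dimH(\J_f^r)\leq\delta$.
\end{la}

{\bf Proof.}\ Let $z\in\J_f^r$, and let $\psi_n$ be the branches on
$B_\infty(f^n(z),\eta)$ given by the definition. We may take $\eta$
smaller than the spherical distance between $\hJ_f$ and $\PP$. Then the
image of $\psi_n$ is a simply connected domain in $\C\setminus\PP$, so
by (F1) every iterated preimage of $z$ is radial too. By (F3) one of them
lies in $D$. Thus $\J_f^r\subset\bigcup_mf^m(\J_f^r\cap D)$. Since
holomorphic maps do not increase dimension, it suffices to estimate
$\dimH(\J_f^r\cap D)$.

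So let $z\in\J_f^r\cap D$. Passing to a subsequence, we may assume that
$f^n(z)\to\zeta\in\hJ_f$, that each $\psi_n$ is defined on
$U=B_\infty(\zeta,\eta/2)$, and that $f^n(z)\in B_\infty(\zeta,\eta/4)$.
By (F3) there is a finite point $b\in U$ with $f^m(b)=p$ for some $m$.
Let $g_n$ be the branch of $f^{-(n+m)}$ on $B(p,4R)$ with
$g_n(p)=\psi_n(b)$, so that $\|g_n\|=|\psi_n'(b)|/|(f^m)'(b)|$. The
points $b$ and $f^n(z)$ stay in a compact subset of $U$. After a M\"obius
change of variable which takes $U$ to the unit disk, Koebe's theorems
applied to $\psi_n$ give
$$B(z,c\|g_n\|)\subset\psi_n(U),\qquad |z-g_n(p)|\leq C\|g_n\|,$$
with $c$ and $C$ independent of $n$. The inclusion forces $\|g_n\|\to0$.
Otherwise infinitely many iterates would map a fixed neighborhood of $z$
into $U$ and so form a normal family there, although this neighborhood
contains a repelling periodic point. It follows that $g_n(p)\to z$, and
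so $g_n\in\G$ for large $n$.

Thus, for some integer $C$, the point $z$ lies in infinitely many of the
disks $\overline B(g(p),C\|g\|)$, $g\in\G$. If $t>\delta$, the $t$-th
powers of the radii of these disks have a finite sum, so the points lying
in infinitely many of them form a set of $t$-dimensional Hausdorff
measure zero. Taking the union over $C$ gives
$\dimH(\J_f^r\cap D)\leq t$. \qed

\medskip
{\bf Proof of Theorem \ref{main}.}\ Lemmas \ref{below} and \ref{cover}
give
$$\delta\leq\dimH(\J_f^{r,b})\leq\dimH(\J_f^r)\leq\delta.$$
By Lemmas \ref{above}, \ref{below} and \ref{base}, every $a\in\J_f$
satisfies
\begin{equation}\label{threshold}
\lim_{n\to\infty}\LL_t^n(a)=0\quad(t>\delta),\qquad
P_a(f,t)>0\quad(0\leq t<\delta).
\end{equation}
Hence $s(f)=\delta$, whichever $a$ is used.

If $f\in\mathcal H(\hC)$, then $f$ is a covering over
$\hC\setminus\PP$, so (F1) also holds for simply connected domains in
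$\hC\setminus\PP$ which contain $\infty$. As $\hJ_f$ has positive
spherical distance from $\PP$, we get
$\J_f^r=\J_f\setminus\J_f(\infty)$. The set $\J_f(\infty)$ is countable,
and therefore $\dimH(\J_f)=s(f)$. \qed

\medskip
We end with two remarks.

(1) The parabola in Lemma \ref{return} is chosen to match the spherical
metric. Its outside has opening $2\pi$ at $\infty$, so the growth theorem
loses the factor $|z|^2$, which is exactly the weight of the metric.
Taking a half-plane for $\Omega$ would lose $|z|^3$.

(2) As in \cite[Section 3]{Zheng}, we have taken $f$ to be
transcendental. For a hyperbolic rational function, rotate the sphere so
that $\infty$ is a repelling fixed point. Then (F1)--(F3) hold, the
exceptional points now being critical values, and the same proof gives
the classical formula $\dimH(\J_f)=s(f)$.

\end{document}
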